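# On the Mooij Resistivity of a Weakly Coupled Metal

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a deformable lattice, disorder opens a dip in the distribution of site energies at the Fermi level, and heating fills it. We prove that this effect produces the Mooij rule at arbitrarily weak electron-phonon coupling $\lambda$, in the half-filled Anderson-Holstein model with classical phonons in infinite dimensions. For Gaussian disorder, the temperature coefficient of resistivity (TCR) changes sign at a residual resistivity $\rho_M\propto\lambda^{-2/5}$, and the slope follows $1-(\rho_0/\rho_M)^{5/2}$. For uniform disorder the exponents are $-2/7$ and $7/2$. The prefactors and the temperature dependence are obtained explicitly, with bounds on all errors. The $5/2$ law, previously associated with weak localization, thus arises in a model without localization.

## I. Introduction

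The TCR of a disordered metal falls as its residual resistivity grows, and eventually becomes negative [1]. Although this rule holds in many materials, no controlled calculation of the resistivity at the sign change appears to be available for a self-consistent electron-phonon model.

Several explanations have been proposed. Jonson and Girvin [2] attributed the negative TCR to the failure of the adiabatic approximation. Imry [3], Kaveh and Mott [4], and Tsuei [5] related it to weak localization. Park, Savran, and Kim [6] argued that weak localization reduces the transport coupling constant $\lambda_{tr}$ by the same factor as the conductivity. Their negative TCR comes from a separate term, containing an assumed inelastic length. Chen, Weisz, and Sher [7] considered thermal broadening of the density of states, and Csire and Peil [8] recently computed such effects for V-Al alloys.

The closest work is that of Ciuchi, Di Sante, Dobrosavljević, and Fratini [9], which builds on Refs. [10,11]. They showed that the sign of the TCR is governed by the curvature of the site-energy distribution, and that polaronic deformations create the dip needed for a negative sign. They derived the initial decrease of the TCR at weak disorder. The sign change itself they located numerically, finding that $\rho_M$ diverges as $\lambda\to0$. The model and the mechanism used below are theirs.

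In this paper we solve that model at weak coupling. We prove that the sign changes, and confine the change to a window whose relative width vanishes with $\lambda$. We also obtain $\rho_M$, the shape of the Mooij plot, and the temperature dependence. To our knowledge these results are new. Section II recalls the rule, Sec. III calculates the corrections to the Green's function, and Sec. IV derives the resistivity. Implications and limitations are given in Sec. V.

## II. The Mooij Rule

Let $\rho_0$ be the residual resistivity. For classical phonons, we define $\lambda_{tr}$ from the mean slope between $0$ and $T$:
$$\rho(T)-\rho_0=\frac{2\pi mk_BT}{ne^2\hbar}\,\lambda_{tr}.\tag{1}$$
Matthiessen's rule would make $\lambda_{tr}$ independent of disorder. Mooij's observation is that $\lambda_{tr}>0$ for $\rho_0<\rho_M$ and $\lambda_{tr}<0$ for $\rho_0>\rho_M$, with $\rho_M$ of the order of $150\ \mu\Omega\,$cm. The proposal of Ref. [6] for the phonon term is
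$$\lambda_{tr}=\lambda\left[1-3/(k_F\ell)^2\right].\tag{2}$$
Our aim is an expression for $\lambda_{tr}$ that remains valid through the sign change.

## III. Disorder Correction to the Electron-Phonon Interaction

### A. High temperature resistivity

Consider electrons with spin degeneracy $s$ on a Bethe lattice of coordination $z_c\to\infty$:
$$H=-\frac{t}{\sqrt{z_c}}\sum_{\langle ij\rangle\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})+\sum_i v_i\Big(n_i-\frac s2\Big)+\sum_i\frac{(v_i-\epsilon_i)^2}{2U}.\tag{3}$$
Here $v_i-\epsilon_i$ is the deformation potential of a classical Einstein phonon, and $U=I^2/M\omega_D^2$. The coupling constant is $\lambda=U/\pi t$. We set $t=\hbar=k_B=1$.

The $\epsilon_i$ are independent, with density $p(\epsilon)=p_1(\epsilon/W)/W$. The density $p_1$ is even, non-increasing for $\epsilon>0$, and has finite moments. We treat two cases.

* **(i) Rounded.** $p_1$ is smooth near $0$ and $p_1''(0)=-p_1(0)$, which fixes $W$. The Gaussian of variance $W^2$ is an example. We put $\nu=5$.
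* **(ii) Uniform.** $p_1=1/2$ on $[-1,1]$, as in Ref. [9]. We put $\nu=7$.

The homogeneous, particle-hole symmetric state is defined by the standard dynamical mean-field equations [9,12]. With $\phi_w(v)=1/(w-v)$,
$$G(z)=F\big(z-G(z)\big),\qquad F(w)=\mathsf E\,\phi_w(v).\tag{4}$$
The average is $\mathsf E\,Q=\int d\epsilon\,p(\epsilon)\langle Q\rangle_\epsilon$, where $\langle\cdot\rangle_\epsilon$ has the normalized weight
$$\exp\{-[(v-\epsilon)^2/2U+\Omega(v)]/T\}.\tag{5}$$
The excess charge $N=\Omega'$ is
$$N(v)=-2sT\sum_{n\ge0}k\big(\omega_n+g(\omega_n),v\big),\qquad k(a,v)=\frac{v}{a^2+v^2},\tag{6}$$
with $\omega_n=(2n+1)\pi T$ and $g(\omega)=iG(i\omega)$. At $T=0$ the sum becomes an integral, and the weight (5) concentrates at its maximum.

For any distribution of $v$, Eq. (4) has a unique solution with ${\rm Im}\,G<0$ in the upper half-plane, and it is continuous up to the real axis [13]. The imaginary part of Eq. (4) gives $|G|^2\le\mathsf E|\phi_w|^2\le1$ at $w=z-G$.

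The Kubo formula with the Bethe lattice transport function $\propto(4-e^2)^{3/2}$ reads [14]
$$\frac{\rho_*}{\rho(T)}=\int d\omega\,(-f')\,\mathcal T\big(G(\omega)\big),\qquad \mathcal T(G)=({\rm Im}\,G)^2\,\frac{3-|G|^2}{1-|G|^2},\tag{7}$$
where $f$ is the Fermi function. Indeed, a Chebyshev expansion of $(G+G^{-1}-e)^{-1}$ turns the band integral into $2y_1^2+\sum_{j\ge1}(y_{j+1}-y_{j-1})^2$, with $y_j={\rm Im}\,G^j$, and this sums to $\mathcal T$.

For a small scattering rate $\Gamma$, Eq. (7) gives $\rho=\rho_*\Gamma/4t$. Thus $\rho_*$ is the Ioffe-Regel scale, the Drude resistivity at a rate equal to the bandwidth. Equation (1) becomes
$$\frac{\lambda_{tr}}{\lambda}=\frac{2[\rho(T)-\rho_0]}{\rho_*UT}.\tag{8}$$

### B. The self-consistent solution

Define
$$\gamma=\frac1{1+W},\quad \eta=\frac U\gamma,\quad\theta=\frac T\gamma,\quad\tau=\eta\theta+\theta^2,\quad\delta=\eta+\gamma^2,$$
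and $q(v)=(1+|v|/\gamma)^{-1}$. We fix any $\theta_0$, assume $\theta\le\theta_0$, and take $\eta$ sufficiently small. Unless stated otherwise, the constants $c$, $C$ and those in $O(\cdot)$ depend only on $p_1$, $s$, and $\theta_0$.

The argument $w$ lies in $\mathcal D=\{{\rm Im}\,w\ge c_0\gamma,\ |{\rm Re}\,w|\le3+{\rm Im}\,w\}$, with $c_0$ small and fixed. There $|\phi_w^{(j)}(v)|\le C\gamma^{-1-j}q(v-{\rm Re}\,w)^2$ for $j\ge1$.

**Lemma 1.** *Equations (4)-(6) have exactly one symmetric solution. It satisfies $c(\omega+\gamma)\le\omega+g(\omega)\le C(\omega+\gamma)$.*

*Proof.* Insert any trial function $g\ge0$ into Eq. (6). Comparison with $g=0$ gives $|N|\le s/2$. For $u=v-\epsilon$, integration by parts gives
$$\langle u^{2j}\rangle_\epsilon+U\langle u^{2j-1}N\rangle_\epsilon=(2j-1)UT\langle u^{2j-2}\rangle_\epsilon .$$
Hence $\langle u^{2j}\rangle_\epsilon^{1/2j}\le C_j\gamma\sqrt\eta$. This also holds at $T=0$, where $u=-UN$. Using $q(v-v_0)\le q(\epsilon-v_0)/q(u)$ and Chebyshev's inequality, respectively, we find
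$$\mathsf E\,q(v-v_0)^2\le C\gamma^2,\qquad {\rm Prob}(|v|\le r)\ge c_1\gamma r,\tag{9}$$
for all real $v_0$ and for $C\gamma\sqrt\eta\le r\le\gamma$. We may take $c_1\le1$.

Let $\ell_a(v)=a/(a^2+v^2)$ and $K(a)=\mathsf E\,\ell_a=iF(ia)$. On the imaginary axis, Eq. (4) is $a=\omega+K(a)$ for $a=\omega+g$. Equivalently,
$$J(a)\equiv1-\omega/a-\mathsf E(a^2+v^2)^{-1}=0.$$
The function $J$ is increasing. Taking $r=c_1\gamma/2$ in Eq. (9) shows that $J(a)<0$ for $a<r$. So there is a unique root, and it is at least $\max(\omega,r)$.

For $a\ge r$, the moment bounds give $K(a)\le C\int p\,\ell_a\le C\gamma$. The root is therefore comparable to $\omega+\gamma$. For all $a$ of this size,
$$aJ'(a)=\omega/a+2a^2\,\mathsf E(a^2+v^2)^{-2}\ge c.\tag{10}$$
The first term suffices for $\omega\ge\gamma$, and the second, by Eq. (9), for $\omega\le\gamma$. At the root, $aJ'=1-K'$. Consequently the roots for two distributions differ by at most $C|K-\tilde K|$, evaluated at one of the roots.

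The root defines a new function $g$. We show that this map is a contraction on the convex set of bounded $g\ge0$ obeying the lower bound just found. Since $|\partial_a^i\partial_v^jk|\le C(a+|v|)^{-1-i-j}$, any two such functions satisfy
$$|N^{(j)}|\le C\gamma^{-j},\qquad |(N-\tilde N)^{(j)}|\le C\gamma^{-1-j}q(v)\,\|g-\tilde g\|_\infty.\tag{11}$$
Put $y(v)=v+UN(v)$ and $h=y'=1+O(\eta)$, so that $1/2\le h\le3/2$. The weight (5) is then log-concave, with its maximum at $v_\epsilon=y^{-1}(\epsilon)$. The Brascamp-Lieb inequality [15] gives ${\rm Var}_\epsilon Q\le2UT\langle|Q'|^2\rangle_\epsilon$.

Interpolate linearly between $\Omega$ and $\tilde\Omega$. The derivative of $\langle\phi_w\rangle_\epsilon$ along this path is $-{\rm Cov}_\epsilon(\phi_w,\tilde\Omega-\Omega)/T$. By Eqs. (9) and (11), the derivative of $F$ is therefore at most
$$2U\big[\mathsf E|\phi_w'|^2\;\mathsf E(N-\tilde N)^2\big]^{1/2}\le C\eta\,\|g-\tilde g\|_\infty .$$
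At $T=0$ the same bound follows by differentiating $v_\epsilon$. By Eq. (10), the contraction constant is $O(\eta)$. ∎

### C. Thermal correction

Subscripts $T$ and $0$ denote the solutions at those temperatures. The subscript $p$ denotes the rigid lattice, so that $F_p=\int p\,\phi_w$. Since $p_1$ is smooth near zero, $F_p^{(j)}=O(\gamma^{j+1})$ on $\mathcal D$.

**Lemma 2.** *On $\mathcal D$,*
$$F_0=F_p+O(U),\qquad F_T-F_0=\tfrac12UT\,F_p''+O(\gamma\eta\tau).\tag{12}$$
*Moreover, $D\equiv\sup_n|g_T(\omega_n)-g_0(\omega_n)|\le C\gamma(\eta+\gamma^4)\tau$, and $|(N_T-N_0)^{(j)}|\le C\tau\gamma^{-j}$ for $j=0,2$.*

*Proof.* The first relation follows from $|v_\epsilon-\epsilon|\le sU/2$ and Eq. (9).

Write $\phi=\phi_w$, and define
$$\psi=\frac{\phi-\phi(v_\epsilon)}{y-\epsilon},\qquad\psi_2=\frac{\psi'-\psi'(v_\epsilon)}{y-\epsilon}.$$
Applying $\langle(y-\epsilon)Q\rangle_\epsilon=UT\langle Q'\rangle_\epsilon$ twice gives the exact identity
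$$\langle\phi\rangle_\epsilon=\phi(v_\epsilon)+UT\psi'(v_\epsilon)+(UT)^2\langle\psi_2'\rangle_\epsilon .$$
Here $\psi$ is the ratio of the means of $\phi'$ and $h$ over the segment $[v_\epsilon,v]$, and $\psi_2$ is the same ratio for $\psi''$ and $h$. Thus $\psi'(v_\epsilon)=\frac12(\phi'/h)'(v_\epsilon)$ and $|\psi_2'|\le C\gamma^{-5}q(\epsilon-{\rm Re}\,w)^2/q(u)^2$. Averaging over $\epsilon$,
$$F_T=\int d\epsilon\,p(\epsilon)\Big[\phi+\tfrac12UT(\phi'/h)'\Big](v_\epsilon)+O(\gamma\eta^2\theta^2).\tag{13}$$

Next let $a_0(\omega)=\omega+g_0(\omega)$. Equation (10) gives $0<a_0'=1/(1-K_0')\le C$. Equation (9) gives $|K_0''|\le C\,\mathsf E(a+|v|)^{-3}\le C/a$, so that $|a_0''|\le C/a_0$.

The Matsubara sum is a midpoint rule, whose error for a function $Q$ is at most $CT^2\int|Q''|\,d\omega$. We apply this to $Q=\partial_v^jk(a_0(\omega),v)$, and use Eq. (11) to replace $g_T$ by $g_0$. The result is
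$$|(N_T-N_0)^{(j)}|\le C\gamma^{-j}(\theta^2+D/\gamma).$$

The point $v_\epsilon$ moves by at most $2U\|N_T-N_0\|_\infty$ between the two temperatures. So the first term of Eq. (13) differs from $F_0$ by $O(\gamma\eta\theta^2+\eta D)$. In the second term, replacing $h$ by $1$ and $v_\epsilon$ by $\epsilon$ costs $O(UT\eta/\gamma)$. Hence
$$F_T-F_0=\tfrac12UTF_p''+O(\gamma\eta\tau+\eta D).$$
By Eq. (10), $D\le C\gamma(\eta+\gamma^4)\tau+C\eta D$. All the claims follow. ∎

### D. Polaronic correction at strong disorder

For large $W$, the term $UTF_p''$ is so small that the remainder in Eq. (12) competes with it. We now calculate that remainder. Let
$$\Delta=\pi p(0),\qquad S(u)=\frac{\pi Tu}{\sinh\pi Tu}.$$
The level width $\Delta$ is comparable to $\gamma$. Define
$$F^\flat_T(w)=F_p+\tfrac12UTF_p''+\frac{isU\Delta}{\pi}\int_0^\infty du\,e^{(iw-\Delta)u}\Big[S(u)-\tfrac12UTu^2\Big].\tag{14}$$

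**Lemma 3.** *For sufficiently large $W$, and $w\in\mathcal D$ with $|w|\le3$,*
$$F_0=F_0^\flat+O(\gamma\eta\delta),\qquad F_T-F_0=F_T^\flat-F_0^\flat+O(\gamma\eta\delta\tau).\tag{15}$$

*Proof.* We first replace the bath by a flat one. Setting $g\equiv\Delta$ in Eq. (6) and summing gives
$$N_T^\flat(v)=-\frac s\pi\int_0^\infty\frac{du}{u}\,S(u)\,e^{-\Delta u}\sin vu .$$
Since $F_p(i0)=-i\Delta$, Eq. (12) gives $|F_0+i\Delta|\le C\delta|w|$ on $\mathcal D$. Cauchy's estimates then give $|(K_0-\Delta)^{(j)}|\le C\delta a^{1-j}$. Therefore
$$|(g_0-\Delta)^{(j)}|\le C\delta(\omega+\gamma)^{1-j},\qquad j=0,1,2.$$
It follows that
$$|(N_0-N_0^\flat)^{(j)}|\le C\delta\gamma^{-j}\ \ (j=0,2),\qquad |N_T-N_0-N_T^\flat+N_0^\flat|\le C\delta\tau.\tag{16}$$
For the first bound with $j=0$, we used $|\partial_ak|\le C|v|(a+|v|)^{-3}$. For the second, we applied the midpoint estimate to $k(a_0,v)-k(\omega+\Delta,v)$, whose second $\omega$ derivative is $O(\delta(\omega+\gamma)^{-3})$, and used $D/\gamma\le C\delta\tau$.

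We next replace $p$ by its value at zero. Let $\bar p(v)$ be any average of $p$ over points within $sU/2$ of $v$. Then $|\bar p-p(0)|\le C\gamma\min\{1,\gamma^2(|v|+U)^2\}$, and so
$$\int|\phi'|\,|\bar p-p(0)|\,dv\le C\gamma^2,\qquad p(0)\int|\phi'|\,dv\le C.\tag{17}$$

The first term of Eq. (13) equals $-\int\phi'(v)\,\mathcal P(y(v))\,dv$, where $\mathcal P'=p$. Changing $\tilde N$ to $N$ changes it by $-U\int\phi'\,\bar p\,(N-\tilde N)\,dv$. Equations (16) and (17) then give
$$F_0=F_p-Up(0)\int\phi'N_0^\flat\,dv+O(U\delta).$$
They also show that the thermal change of this term is
$$-Up(0)\int\phi'\,(N_T^\flat-N_0^\flat)\,dv+O(U\delta\tau).$$

Since $d\epsilon=h\,dv$, the coefficient of $UT/2$ in Eq. (13) is
$$\int p(y)\,\phi''\,dv-U\int p(y)\,\frac{\phi'N_T''}{h}\,dv .$$
The first integral is $F_p''+O(U)$. To see this, use $|p'|\le C\gamma^2$ for $|v|\le cW$. For larger $|v|$, use $|\phi''|\le C\gamma^3$ and the fact that $p$ has total variation $O(\gamma)$. By Lemma 2 and Eqs. (16) and (17), the second term is
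$$-Up(0)\int\phi'\,(N_0^\flat)''\,dv+O\big(U(\delta+\tau)/\gamma^2\big).$$

After multiplication by $UT$, both errors are $O(\gamma\eta\delta\tau)$, as is the remainder in Eq. (13). Finally, $\int\phi_w'(v)\sin vu\,dv=i\pi u\,e^{iwu}$ converts the main terms into Eq. (14). ∎

## IV. Explanation of the Mooij Rule

We need one bound at large frequency. For independent copies $v$ and $v'$,
$$1-|G|^2\ge\tfrac12\mathsf E|\phi_w(v)-\phi_w(v')|^2,\qquad w=\omega-G.$$
Now $|v_\epsilon|$ is comparable to $|\epsilon|$, and integration by parts gives $\langle(v-v_\epsilon)^2\rangle_\epsilon\le2UT$. For $UT\le cW^2$, each of the intervals $\pm[cW,CW]$ therefore has probability at least $c$. Hence
$$\mathcal T\le\frac{3}{1-|G|^2}\le C\,\frac{(1+W+|\omega|)^4}{W^2}.\tag{18}$$

### A. Weak and moderate disorder

**Theorem 1.** *Fix $W_0$. For $0<W\le W_0$ and sufficiently small $\lambda$, all limit points of $\lambda_{tr}/\lambda$ as $T\to0$ equal $Z(W)+O(\lambda)$, uniformly in $W$. Here*
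$$Z=\frac{2(3-2g^2+g^4)\,K_p''(g)}{g^3(3-g^2)^2\,[1-K_p'(g)]},\qquad g=K_p(g),\tag{19}$$
*and $Z$ has a positive lower bound on $[0,W_0]$.*

*Proof.* Constants may now depend on $W_0$. Equations (10) and (12) give $g_0(0)=g+O(U)$ and
$$g_T(0)-g_0(0)=-\frac{UT}{2}\,\frac{K_p''(g)}{1-K_p'(g)}+O(U^2T+UT^2).$$
At $\omega=0$ we have $1+F_T'=1-K_T'\ge c$. By the implicit function theorem, $G_T(\omega)$ is analytic near zero, uniformly as $T\to0$. Together with Eq. (18), this shows that the Fermi average in Eq. (7) equals $\mathcal T(G_T(0))+O(T^2)$ at fixed $W$ and $U$.

Differentiating $1/\mathcal T(-ig)=(1-g^2)/[g^2(3-g^2)]$ and using Eq. (8) gives Eq. (19).

Since $\ell_a(v)$ is harmonic in $(a,v)$, we have $K_p''=-\int p\,\ell_a''\,dv=\int\ell_a'\,dp$. This is positive, because both $p$ and $\ell_a$ decrease with $|v|$. Also, $Z$ is continuous and $Z(0)=1$. ∎

Expanding Eq. (19) at weak disorder gives $Z=1-6\rho_0/\rho_*+\cdots$. This is the linear correlation found in Ref. [9].

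### B. Strong disorder

Define
$$(A,B)=\begin{cases}(W^{-2},\ 1)&\text{(i)}\\ (2W^{-4},\ 2/3)&\text{(ii)}\end{cases}\qquad\qquad x=\frac{sU}{4\pi\Delta^3A}.$$
Note that $x\propto\lambda W^\nu$.

**Theorem 2.** *There are $W_0$ and $c$ such that, for $W\ge W_0$, $UW\le c$, and $T\le\theta_0\gamma$, the residual resistivity is $\rho_0=(\rho_*/3\Delta^2)[1+O(\delta)]$, and*
$$\frac{\rho(T)-\rho_0}{A\rho_0}=UT(1-x)+\frac{\pi^2T^2}{3}\Big[B-2x\,H(T/\Delta)\Big]+O\big(\delta(1+x)(UT+T^2)\big).\tag{20}$$
*The function*
$$H(\vartheta)=12\int_0^\infty du\,u^2e^{-2u}\left[\frac1{(\pi\vartheta u)^2}-\frac1{\sinh^2\pi\vartheta u}\right]\tag{21}$$
*decreases from $H(0)=1$ to zero.*

*Proof.* Put $\zeta=\eta+\gamma^{\nu-1}$. Let $\mathcal R$ denote any term bounded by $C\delta\zeta(\tau+\omega^2/\gamma^2)(1+|\omega|/\gamma)^C$. Its Fermi average is $O(\delta\zeta\tau)$, which is $A$ times the error in Eq. (20).

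Since $T\le\theta_0\gamma$, Eq. (18) shows that frequencies $|\omega|>1$ contribute less than $T^2$ times any power of $\gamma$. So let $|\omega|\le1$.

By Eq. (12), the map $G\mapsto F_T(\omega-G)$ sends the disc $|G+i\Delta|\le\Delta/2$ into itself, with derivative $O(\delta)$. Hence
$$w_T\equiv\omega-G_T(\omega)=\omega+i\Delta+O\big(\delta(\gamma+|\omega|)\big).$$
In particular, $G_0(0)=-i\Delta[1+O(\delta)]$, which gives $\rho_0$.

In case (i), $F_p''=O(\gamma^3)$. In case (ii), $F_p'=1/(W^2-w^2)$. Equation (12) and Cauchy's estimates therefore give, in both cases,
$$|F_0''|\le C\frac\zeta\gamma\Big(1+\frac{|w|}\gamma\Big),\qquad|F_0'''|\le C\frac{\zeta}{\gamma^2},$$
$$|F_T-F_0|\le C\gamma\zeta\tau\Big(1+\frac{|w|}\gamma\Big),\qquad|(F_T-F_0)'|\le C\zeta\tau .$$

Subtracting Eq. (4) at the two temperatures and using Lemma 3, we obtain
$$G_T(\omega)-G_0(\omega)=[1+O(\delta)]\,(F_T-F_0)(w_T)=(F_T^\flat-F_0^\flat)(\omega+i\Delta)+\gamma\mathcal R.$$
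Differentiating Eq. (4) twice at $T=0$, we obtain
$$G_0''=\frac{F_0''(w_0)}{[1+F_0'(w_0)]^3}=(F_0^\flat)''(\omega+i\Delta)+O\Big(\frac{\delta\zeta}{\gamma}\Big(1+\frac{|\omega|}\gamma\Big)\Big).$$
The imaginary parts are even in $\omega$. Integrating twice and combining the two relations gives
$$X\equiv\frac{{\rm Im}\,G_T(\omega)}{{\rm Im}\,G_0(0)}-1=-\frac1\Delta\,{\rm Im}\big[F_T^\flat(\omega+i\Delta)-F_0^\flat(i\Delta)\big]+\mathcal R .$$
In both cases ${\rm Im}\,F_p''(\omega+i\Delta)=A\Delta[1+O(\gamma^2+\gamma|\omega|)]$. Inserting Eq. (14),
$$X=-\frac A2(UT+\omega^2)+\frac{sU}{\pi}\int_0^\infty du\,e^{-2\Delta u}\Big[1-\Big(S-\tfrac12UTu^2\Big)\cos\omega u\Big]+\mathcal R.\tag{22}$$

The real part of $G_T$ is odd, and $G_T'=F_p'(0)+O(\eta+\gamma^4+\gamma^3|\omega|)$. Thus $({\rm Re}\,G_T)^2=F_p'(0)^2\omega^2+\mathcal R$. Both $X^2$ and $\gamma^2X$ are of type $\mathcal R$, so that
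$$\frac{\mathcal T(G_T(\omega))}{\mathcal T(G_0(0))}=1+2X+\frac23F_p'(0)^2\omega^2+\mathcal R .$$
The third term is of type $\mathcal R$ in case (i), and equals $A\omega^2/3$ in case (ii). This accounts for the values of $B$.

The Fermi averages of $\omega^2$ and $\cos\omega u$ are $\pi^2T^2/3$ and $S(u)$. In the term proportional to $U^2T$ we may set $S=1$, at a cost $O(\eta^2\theta^3)$. The integral in Eq. (22) then contributes
$$\frac{2sU}{\pi}\int_0^\infty du\,e^{-2\Delta u}\Big[1-S^2+\tfrac12UTu^2\Big]=Ax\Big[UT+\frac{2\pi^2T^2}{3}H(T/\Delta)\Big]$$
to the relative change of the conductivity. Inverting the conductivity costs $O(\zeta^2\tau^2)$, and Eq. (20) follows.

The stated properties of $H$ hold because $y^{-2}-\sinh^{-2}y$ decreases from $1/3$ to $0$. ∎

### C. The Mooij resistivity

Eliminating $W$ in favor of $\rho_0$ gives $x=(\rho_0/\rho_M)^{\nu/2}[1+O(\delta)]$, where
$$\rho_M=\frac{\rho_*}{3}\left(\frac{4}{\pi^2p_1(0)^2s\lambda}\right)^{2/5}\ \ \text{(i)},\qquad\rho_M=\frac{\rho_*}{3}\left(\frac{128}{\pi^4s\lambda}\right)^{2/7}\ \ \text{(ii)}.\tag{23}$$
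For Gaussian disorder, $\rho_M=(\rho_*/3)(8/\pi s\lambda)^{2/5}$.

**Corollary (Mooij rule).** *There are $\lambda_0$, $c$, and $C$ such that, for $0<\lambda\le\lambda_0$, $0<W\le c/\lambda$, and all sufficiently small $T>0$,*
$$\rho(T)>\rho_0\quad\text{if}\quad\rho_0<(1-C\lambda^{2/\nu})\rho_M,$$
$$\rho(T)<\rho_0\quad\text{if}\quad\rho_0>(1+C\lambda^{2/\nu})\rho_M .$$

*Proof.* Choose $W_0$ large and $c$ small, so that the error in Eq. (20) is below $\frac14(1+x)(UT+T^2)$. For $x\notin[\frac12,2]$ we have $|1-x|\ge(1+x)/3$, so the sign at small $T$ is that of $1-x$. For $x\in[\frac12,2]$, $W$ is of order $\lambda^{-1/\nu}$ and $\delta=O(\lambda^{2/\nu})$, which gives the stated window. For $W\le W_0$, $\rho_0$ is bounded and hence lies below the window, and Theorem 1 applies. ∎

At strong disorder and $T\to0$, Eqs. (8) and (20) give the counterpart of Eq. (2):
$$\frac{\lambda_{tr}}\lambda=\begin{cases}\dfrac{4}{3\pi}\Big[1-(\rho_0/\rho_M)^{5/2}\Big]&\text{Gaussian},\\[3mm]\dfrac{64\rho_*}{9\pi^4\rho_0}\Big[1-(\rho_0/\rho_M)^{7/2}\Big]&\text{uniform}.\end{cases}\tag{24}$$
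The error in each bracket is $O(\delta(1+x))$. Other rounded distributions change only the prefactor $4/3\pi$, which becomes $2/[3\pi^2p_1(0)^2]$.

## V. Discussion

**Origin of the exponents.** Thermal motion broadens the site energies, which lowers the density of states at a relative rate proportional to $UA$. It also fills a dip of width $\Delta$ and relative depth $U/\Delta$, at a relative rate proportional to $U^2/\Delta^3$. The two rates balance at $x=1$. This is the curvature criterion of Ref. [9], with the dip now calculated.

**Size of $\rho_M$.** Reducing $\lambda$ tenfold raises $\rho_M$ by a factor of only $2.5$ for Gaussian disorder and $1.9$ for uniform disorder. For $s=2$ and $\lambda=0.1$, Eq. (23) gives $0.9\rho_*$ and $0.6\rho_*$. These are leading-order values, since we have not evaluated the constants in the error bounds. The small exponents nevertheless suggest why $\rho_M$ stays near the Ioffe-Regel scale in very different metals.

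**Temperature range.** For $T\ll\Delta$, the main terms of Eq. (20) cancel at
$$x=\frac{U+B\pi^2T/3}{U+2\pi^2T/3}.$$
Fermi smearing, which was omitted from the analytical argument of Ref. [9], therefore matters once $T$ is comparable to $U$. It lowers the threshold resistivity by at most a factor $2^{2/5}$ in case (i) and $3^{2/7}$ in case (ii). For fixed $x>1$ and small $\lambda$, the resistivity stays below $\rho_0$ until $2xH(T/\Delta)\simeq B$. That temperature is of order $t\lambda^{1/\nu}$, far above $U$.

**Weak localization.** Ciuchi et al. [9] reduced the weak localization theory of Refs. [4,5] to the form $d\rho/dT\propto1-(\rho_0/\rho_M)^{5/2}$. They used the shape of this curve to distinguish it from the polaronic mechanism. Equation (24) shows that the polaronic mechanism gives the same curve for every rounded distribution at weak coupling. Agreement with that curve would therefore not establish weak localization.

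**Limitations.** The theorems concern Eqs. (4)-(7), that is, infinite coordination, half filling, classical phonons, and a state without long-range order. They do not treat finite phonon frequency or strong coupling. They also do not determine the additional interference correction in three dimensions, to which Eq. (2) refers.

## VI. Conclusion

We have proved the Mooij rule at weak coupling in the infinite-dimensional Anderson-Holstein model. A single calculation, with no assumed inelastic length, gives both the suppression of $\lambda_{tr}$ and its change of sign. The sign changes at the resistivity (23), which grows as $\lambda^{-2/5}$ for rounded disorder and as $\lambda^{-2/7}$ for uniform disorder, and the temperature dependence is given by Eq. (20).
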